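\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\let\epsilon=\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\operatorname{id}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Detecting fixed points in Banach spaces]{Detecting fixed points of nonexpansive maps on Banach spaces by illumination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lemmens, Lins and Nussbaum characterized the nonexpansive maps on a finite dimensional normed space that have a nonempty, bounded fixed point set in terms of illumination of the unit ball. We remove the restriction on the dimension. If $f$ is a nonexpansive self-map of a closed convex set $C$ in a Banach space with the fixed point property, then its fixed point set is nonempty and bounded if and only if there is a bounded set $W$ such that, for every $x\in C$ of large norm, $f(w)-w$ illuminates $x-w$ for some $w\in W$. For maps on a uniformly convex or uniformly smooth space, this is equivalent to uniform illumination of the unit ball by the vectors $f(w)-w$ with $w$ in a bounded set. That simpler criterion fails on $\ell_2\oplus_1\ell_2$. We also give a criterion for approximate fixed points that is valid in every Banach space, and we answer a question of Lemmens, Lins and Nussbaum and a question of Lins.
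\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Whether a nonexpansive self-map $f$ of a closed convex set $C$ in a real Banach space $X$ has a fixed point is one of the basic questions of metric fixed point theory. If the answer is yes whenever $C$ is nonempty and bounded, $X$ is said to have the \emph{fixed point property}. Finite dimensional, uniformly convex and uniformly smooth spaces have this property \cite{GLM,GoebelKirk}, and a recent preprint \cite{OpenAI} asserts that every reflexive space has it. When $C$ is unbounded, translations show that no assumption on $X$ is enough, and one needs a test that involves the map.

Lemmens, Lins and Nussbaum found such a test in finite dimensions. Say that a vector $v$ \emph{illuminates} $x$ if $\|x+tv\|<\|x\|$ for some $t>0$, and that a set \emph{illuminates the unit ball} if each unit vector is illuminated by one of its members. By \cite[Theorem 3.4]{LLN}, if $\dim X<\infty$ and $f\colon X\to X$ is nonexpansive, then the fixed point set $\Fix(f)$ is nonempty and bounded if and only if finitely many displacement vectors $f(w)-w$ illuminate the unit ball. The proof rests on the topological degree and on compactness of the sphere. In infinite dimensions there are sufficient conditions for the existence of a fixed point, such as those in \cite{GoebelKuczumow,KaewcharoenKirk,KirkRay}, and Lins \cite{Lins} has studied the stronger property that $f-\id$ is onto. We know of no earlier illumination criterion in that setting, and our aim is to supply one.

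Section \ref{sec:horo} collects facts about resolvents, which take the place of the degree. It also shows that the link between illumination and horofunctions found in \cite{LLN} holds in every Banach space, one direction at a time.

Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}. If $X$ has the fixed point property, then $\Fix(f)$ is nonempty and bounded if and only if there is a bounded set $W\subseteq C$ such that, for each $x\in C$ of sufficiently large norm, $f(w)-w$ illuminates $x-w$ for some $w\in W$. The spaces in which this holds for all $C$ and $f$ are exactly those with the fixed point property. Granting \cite{OpenAI}, they include all reflexive spaces. None of our proofs uses that preprint.

In Section \ref{sec:uniform} we ask when $x-w$ can be replaced by $x$, so that only the displacement vectors matter, as in \cite{LLN}. Theorem \ref{thm:uniform} shows that this is possible, with a uniform notion of illumination, in a class that contains all finite dimensional, uniformly convex and uniformly smooth spaces. Theorem \ref{thm:approx} is a version for approximate fixed points with no assumption on $X$. In Section \ref{sec:examples} we prove that uniform illumination is not necessary in general, even in a space isomorphic to $\ell_2$, and that ordinary illumination is not sufficient even in $\ell_2$. Another example there answers a question from \cite{Lins}. The last section settles the question from \cite[Section 4]{LLN} of how many displacement vectors are needed.

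\section{Resolvents and horofunctions}\label{sec:horo}

In what follows $X\neq\{0\}$ is a real Banach space, $C\subseteq X$ is nonempty, closed and convex, and $f\colon C\to C$ is nonexpansive. We write $B_r(x)$ for the closed ball with center $x$ and radius $r$, and $B_r:=B_r(0)$. Whether $v$ illuminates $x$ is unaffected if either vector is multiplied by a positive number. Put
\[
Ax:=x-f(x)\qquad\text{and}\qquad \Delta(W):=\{f(w)-w\colon w\in W\}\quad\text{for }W\subseteq C.
\]
The operator $A$ is accretive: for $x,w\in C$ and $t\geq0$,
\begin{equation}\label{eq:accretive}
\|x-w+t(Ax-Aw)\|\geq(1+t)\|x-w\|-t\|f(x)-f(w)\|\geq\|x-w\|.
\end{equation}
For $v\in C$ and $\lambda>0$, the contraction $x\mapsto(v+\lambda f(x))/(1+\lambda)$ has a unique fixed point $J_\lambda v\in C$. It is characterized by
\begin{equation}\label{eq:resolvent}
v=J_\lambda v+\lambda AJ_\lambda v.
\end{equation}
Thus $\Fix(J_\lambda)=\Fix(f)$, and by \eqref{eq:accretive} the \emph{resolvent} $J_\lambda\colon C\to C$ is nonexpansive. Taking $x=J_\lambda v$, $w=v$ and $t=\lambda$ in \eqref{eq:accretive} gives $\|J_\lambda v-v\|\leq\lambda\|Av\|$, that is,
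\begin{equation}\label{eq:decrease}
\|AJ_\lambda v\|\leq\|Av\|.
\end{equation}

The next lemma is the usual asymptotic center argument, see \cite{GoebelKirk}.

\begin{lemma}\label{lem:center}
Suppose that $X$ has the fixed point property and that $(x_n)$ is a bounded sequence in $C$ with $Ax_n\to0$. Then for each $c\in C$ there exists $q\in\Fix(f)$ with $\limsup_n\|x_n-q\|\leq\limsup_n\|x_n-c\|$.
\end{lemma}

\begin{proof}
The points $q\in C$ that satisfy the inequality form a nonempty, closed, bounded, convex set. It is invariant under $f$, since $\|x_n-f(q)\|\leq\|Ax_n\|+\|x_n-q\|$.
\end{proof}

For $y\in X$ let $h_y(x):=\|x-y\|-\|y\|$. By a \emph{horofunction} we mean a pointwise limit of a net $(h_{y_\alpha})$ with $\|y_\alpha\|\to\infty$. Since $|h_y(x)|\leq\|x\|$, every such net has a pointwise convergent subnet. Horofunctions are convex and $1$-Lipschitz, and they vanish at $0$. The sufficiency part of the following result is the argument of \cite[Theorem 3.4]{LLN}. The estimate in the necessity part is modeled on one of Gaubert and Vigeral \cite{GaubertVigeral}.

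\begin{proposition}\label{prop:horo}
Let $f\colon X\to X$ be nonexpansive and $\|z\|=1$. No vector in $\Delta(X)$ illuminates $z$ if and only if there is a horofunction $h$ such that
\[
h(f(x))\leq h(x)\quad\text{and}\quad h(x+tz)=h(x)-t\qquad\text{for all }x\in X,\ t\in\R.
\]
\end{proposition}

\begin{proof}
Suppose that $h$ exists and that $v=f(w)-w$ illuminates $z$. By convexity of the norm, $\|z+tv\|<1$ for some $t\in(0,1]$. Then
\[
h(w+tv)=h(w+tv+z)+1\geq h(w)-\|z+tv\|+1>h(w).
\]
As $h$ is convex, $h(f(w))>h(w)$, a contradiction.

Now suppose that $z$ is not illuminated, and let $y=y_\lambda:=J_\lambda(\lambda^2z)$. Then $y=\lambda^2z+\lambda(f(y)-y)$, so $\|y\|\geq\lambda^2$. For $w\in X$ and $s\geq0$ we have
\[
(1+\lambda)(y-f(w)-sz)=\lambda(f(y)-f(w))+(\lambda^2-(1+\lambda)s)z-f(w).
\]
Let $\lambda$ be so large that $\lambda^2\geq(1+\lambda)s$. Taking norms, subtracting $(1+\lambda)\|y\|$, and using $\lambda^2\leq\|y\|$, we get
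\[
(1+\lambda)h_y(f(w)+sz)\leq\lambda h_y(w)-(1+\lambda)s+\|f(w)\|.
\]
Hence a cluster point $h$ of $(h_{y_\lambda})$ as $\lambda\to\infty$ satisfies $h(f(w)+sz)\leq h(w)-s$ for all $w\in X$ and $s\geq0$. In particular $h\circ f\leq h$. For fixed $x$, the convex function $t\mapsto h(x+tz)+t$ is nondecreasing, because $h$ is $1$-Lipschitz. Taking $w=0$ shows that it is at most $\|x-f(0)\|$ for $t\geq0$. It is therefore constant.
\end{proof}

\begin{corollary}\label{cor:plain}
Suppose that $X$ has the fixed point property, $f\colon X\to X$ is nonexpansive, and $\Fix(f)$ is nonempty and bounded. Then $\Delta(X)$ illuminates the unit ball.
\end{corollary}

\begin{proof}
Otherwise take $z$ and $h$ as in Proposition \ref{prop:horo}, and let $p\in\Fix(f)$. For each $r>0$ the closed convex set $\{x\in B_r(p)\colon h(x)\leq h(p)-r\}$ contains $p+rz$ and is invariant under $f$. So it contains a fixed point, whose distance from $p$ is $r$.
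\end{proof}

\section{Fixed points in Banach spaces}\label{sec:main}

For $W\subseteq C$ define
\begin{align*}
D(W)&:=\{x\in C\colon \text{there is no $w\in W$ such that $f(w)-w$ illuminates $x-w$}\},\\
G(W)&:=\{x\in C\colon \|x-f(w)\|\leq\|x-w\|\text{ for all }w\in W\}.
\end{align*}
We call $D(W)$ the \emph{dark set} of $W$. Both sets depend only on the restriction of $f$ to $W$, and
\begin{equation}\label{eq:chain}
\Fix(f)\subseteq G(W)\subseteq D(W).
\end{equation}
The first inclusion is nonexpansiveness. For the second, let $x\in G(W)$ and $w\in W$. The convex function $\mu(t):=\|x-w+t(f(w)-w)\|$ satisfies $\mu(-1)\leq\mu(0)$, and so $\mu(t)\geq\mu(0)$ for all $t>0$.

For a single point $w$ these sets are classical. Goebel and Kuczumow \cite{GoebelKuczumow} used $D(\{w\})$ in Hilbert space. Kirk and Ray \cite{KirkRay} proved that $f$ has a fixed point if $X$ has the fixed point property and some $G(\{w\})$ is bounded. The following proposition extends their criterion to bounded sets of test points.

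\begin{proposition}\label{prop:sufficient}
If $W\subseteq C$ and $G(W)$ are bounded, then there is a bounded sequence $(x_n)$ in $C$ with $Ax_n\to0$.
\end{proposition}

\begin{proof}
After a translation we may assume that $0\in C$. Choose $r$ with $W\subseteq B_r$. Let $x_n:=J_n0$ and $y_n:=f(x_n)$, so that $x_n=t_ny_n$ with $t_n=n/(n+1)$. If $\|y_n\|\geq2r$, then each $w\in W$ satisfies $\|w\|\leq\|y_n-w\|$, and hence
\[
\|y_n-f(w)\|\leq\|t_ny_n-w\|\leq t_n\|y_n-w\|+(1-t_n)\|w\|\leq\|y_n-w\|.
\]
Thus every $y_n$ lies in the bounded set $B_{2r}\cup G(W)$. It follows that $(x_n)$ is bounded and $Ax_n=-x_n/n\to0$.
\end{proof}

For the converse we show that the fixed point set can be read off from the values of $f$ near it. In Hilbert space this is a local form of Minty's lemma \cite{Minty}. The fixed point set need not be bounded here.

\begin{proposition}\label{prop:dark}
Suppose that $X$ has the fixed point property and that $\Fix(f)$ is nonempty. If $W\subseteq C$ is a neighborhood of $\Fix(f)$ relative to $C$, then $D(W)=\Fix(f)$.
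\end{proposition}

\begin{proof}
Let $x\in D(W)$. Apply Ekeland's variational principle \cite{Ekeland} to the continuous nonnegative function $q\mapsto\|x-q\|$ on the complete metric space $\Fix(f)$. It gives $p\in\Fix(f)$ such that
\begin{equation}\label{eq:ekeland}
\|x-q\|\geq\|x-p\|-\tfrac12\|p-q\|\quad\text{for all }q\in\Fix(f).
\end{equation}
Suppose that $x\neq p$. Choose $r$ with $0<r<\|x-p\|$ and $C\cap B_r(p)\subseteq W$, and put
\[
K:=C\cap B_r(p)\cap B_{\|x-p\|-r}(x).
\]
This set is closed, bounded and convex, and it contains a point of the segment from $p$ to $x$.

We claim that $J_1(K)\subseteq K$. Let $v\in K$ and $w:=J_1v$. Since $J_1$ is nonexpansive and fixes $p$, we have $w\in C\cap B_r(p)\subseteq W$. So $f(w)-w$ does not illuminate $x-w$, and \eqref{eq:resolvent} gives
\[
\|x-w\|\leq\|x-w+(f(w)-w)\|=\|x-v\|\leq\|x-p\|-r.
\]
This proves the claim. Consequently $K$ contains a point $q\in\Fix(J_1)=\Fix(f)$. It satisfies $\|x-q\|\leq\|x-p\|-r$ and $\|p-q\|\leq r$, which contradicts \eqref{eq:ekeland}. Hence $x=p\in\Fix(f)$. The opposite inclusion is \eqref{eq:chain}.
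\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $C$ be a nonempty, closed, convex subset of a Banach space $X$ with the fixed point property, and let $f\colon C\to C$ be nonexpansive. The following statements are equivalent:
\begin{enumerate}
\item $\Fix(f)$ is nonempty and bounded.
\item There exist a bounded set $W\subseteq C$ and $R>0$ such that for each $x\in C$ with $\|x\|>R$ there is $w\in W$ for which $f(w)-w$ illuminates $x-w$.
\item There exists a bounded set $W\subseteq C$ such that $G(W)$ is bounded.
\end{enumerate}
When they hold, any bounded neighborhood $W$ of $\Fix(f)$ in $C$ can be used in (2) and (3), and then $\Fix(f)=G(W)=D(W)$. In every Banach space without the fixed point property there are $C$ and $f$ that satisfy (2) and (3) but not (1).
\end{theorem}

\begin{proof}
Statement (2) says that $D(W)$ is bounded. So (1) implies (2), and the assertion about neighborhoods, by Proposition \ref{prop:dark} and \eqref{eq:chain}. By \eqref{eq:chain}, (2) implies (3). If (3) holds, then $\Fix(f)$ is bounded by \eqref{eq:chain}, and it is nonempty by Proposition \ref{prop:sufficient} and Lemma \ref{lem:center}. For the last assertion, take a fixed point free nonexpansive map on a bounded set $C$. Then (2) and (3) hold trivially.
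\end{proof}

\begin{remark}
The equivalence also holds for $C=X=L_\infty(\mu)$ with $\mu$ $\sigma$-finite, although the fixed point property is not available there. By \cite{Sine,Soardi}, every nonexpansive self-map of a nonempty order interval in $L_\infty(\mu)$ has a fixed point. The set $K$ in the proof of Proposition \ref{prop:dark} is an order interval, so (1) still implies (2).

Assume (3), and choose $R$ with $f(W)\cup G(W)\subseteq\inter B_R$. Let $\pi$ be pointwise truncation to $[-R,R]$. The nonexpansive map $\pi\circ f$ has a fixed point $q\in B_R$. This map agrees with $f$ on $W$, so $q\in G(W)$ by \eqref{eq:chain}. Then $\|q\|<R$, and $\pi(f(q))=q$ forces $f(q)=q$.
\end{remark}

\section{Detecting fixed points by uniform illumination}\label{sec:uniform}

From now on $C=X$. Condition (2) of Theorem \ref{thm:main} involves the points $w$ as well as their displacement vectors. In this section we look for conditions on the set $\Delta(W)$ alone.

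We say that $S\subseteq X$ illuminates the unit ball \emph{uniformly} if there exists $\delta>0$ such that, for each $z\in\partial B_1$, a single vector in $S$ illuminates every $z'\in\partial B_1$ with $\|z'-z\|<\delta$. The points of $\partial B_1$ illuminated by a given vector form a relatively open set. So in finite dimensions every illuminating set has a finite subset that illuminates uniformly, by compactness and the Lebesgue number lemma. In any space, the triangle inequality shows that for $\|z\|=1$, $t>0$ and $\theta<1$,
\begin{equation}\label{eq:depth}
\|z+tv\|\leq\theta\ \Longrightarrow\ v\text{ illuminates each }z'\in\partial B_1\text{ with }\|z'-z\|<1-\theta.
\end{equation}

The next lemma follows the localization argument of \cite[Theorem 6.1]{LLN}.

\begin{lemma}\label{lem:uniform}
If $W$ is bounded and $\Delta(W)$ illuminates the unit ball uniformly, then $D(W)$ is bounded.
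\end{lemma}

\begin{proof}
Let $W\subseteq B_r$ and $\|x\|>\max\{r,2r/\delta\}$. For all $w\in W$,
\[
\left\|\frac{x-w}{\|x-w\|}-\frac{x}{\|x\|}\right\|\leq\frac{2\|w\|}{\|x\|}<\delta.
\]
Choose $w\in W$ such that $f(w)-w$ illuminates all unit vectors at distance less than $\delta$ from $x/\|x\|$. Then $f(w)-w$ illuminates $x-w$, so $x\notin D(W)$.
\end{proof}

To prove necessity we use the following property of a Banach space.
\begin{enumerate}
\item[(P)] There exists $\eta\in(0,\frac13)$ such that for each $z\in\partial B_1$ the cap
\[
\{y\in B_1\colon\|y+z\|>2-2\eta\}
\]
can be covered by finitely many closed balls of radius $1-3\eta$.
\end{enumerate}

\begin{lemma}\label{lem:P}
Finite dimensional, uniformly convex and uniformly smooth spaces satisfy {\rm(P)}.
\end{lemma}

\begin{proof}
In finite dimensions the ball is compact. If $X$ is uniformly convex, then for sufficiently small $\eta\leq\frac16$ each cap lies in $B_{1/2}(z)$.

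If $X$ is uniformly smooth, there is $\tau\in(0,1)$ such that $\|y+\tau z\|+\|y-\tau z\|\leq2+\tau/2$ for all unit vectors $y$ and $z$. By convexity this holds for all $y\in B_1$. Let $\eta:=\tau/10$. For $y$ in the cap,
\[
\|y+\tau z\|\geq\|y+z\|-(1-\tau)>1+\tau-2\eta,
\]
and therefore $\|y-\tau z\|<1-\tau/2+2\eta=1-3\eta$.
\end{proof}

\begin{theorem}\label{thm:uniform}
Let $X$ be a Banach space with the fixed point property that satisfies {\rm(P)}, for instance a finite dimensional, uniformly convex or uniformly smooth space. For a nonexpansive map $f\colon X\to X$ the following statements are equivalent:
\begin{enumerate}
\item $\Fix(f)$ is nonempty and bounded.
\item There exist a bounded set $W$ and $\theta<1$ such that for each $z\in\partial B_1$ there are $w\in W$ and $t>0$ with $\|z+t(f(w)-w)\|\leq\theta$.
\item There exists a bounded set $W$ such that $\{f(w)-w\colon w\in W\}$ illuminates the unit ball uniformly.
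\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:depth}, (2) implies (3). By Lemma \ref{lem:uniform} and Theorem \ref{thm:main}, (3) implies (1).

Assume (1). After a translation, $0\in\Fix(f)\subseteq\inter B_\rho$ for some $\rho>0$. We prove (2) with $W:=B_r$, where $r:=\rho/\eta$, and with $\theta:=1-\eta$. Fix $z\in\partial B_1$, and put $x_n:=J_n(rz)$ and $y_n:=x_n/r$. Since $J_n$ is nonexpansive and fixes $0$, we have $x_n\in W$. By \eqref{eq:resolvent}, $\|Ax_n\|\leq2r/n$ and
\[
z+\frac{n}{2r}(f(x_n)-x_n)=\frac{z+y_n}{2}.
\]
It suffices to show that this vector has norm at most $1-\eta$ for some $n$.

If not, every $y_n$ lies in the cap of $z$. Then $\|x_n\|>(1-2\eta)r$ for all $n$, and by (P) a subsequence $(x_{n_k})$ lies in one ball of radius $(1-3\eta)r$. Lemma \ref{lem:center}, applied with the center of that ball, gives $q\in\Fix(f)$ with $\limsup_k\|x_{n_k}-q\|\leq(1-3\eta)r$. Hence $\|q\|\geq\eta r=\rho$, a contradiction.
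\end{proof}

In finite dimensions, (3) says that finitely many displacement vectors illuminate the unit ball. So Theorem \ref{thm:uniform} contains the criterion of \cite{LLN}.

If the step $t$ in (2) is required to be independent of $z$, we obtain a characterization that needs neither (P) nor the fixed point property. Write $\Fix_\epsilon(f):=\{x\in X\colon\|x-f(x)\|\leq\epsilon\}$. The implication from (1) to (2) below is a local form of known range theorems for accretive operators, see \cite{ReichTorrejon} and \cite[Section 3]{Lins}.

\begin{theorem}\label{thm:approx}
For a nonexpansive map $f\colon X\to X$ on an arbitrary Banach space the following statements are equivalent:
\begin{enumerate}
\item $\Fix_\epsilon(f)$ is nonempty and bounded for some $\epsilon>0$.
\item There exists a bounded set $W$ such that the closure of $\Delta(W)$ is a neighborhood of $0$.
\item There exist a bounded set $W$, $\theta<1$ and $t>0$ such that for each $z\in\partial B_1$ there is $w\in W$ with $\|z+t(f(w)-w)\|\leq\theta$.
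\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). After a translation, $0\in\Fix_\epsilon(f)\subseteq\inter B_R$ for some $R>0$. Let $\|u\|<\epsilon$ and $\lambda>R/(\epsilon-\|u\|)$. The path $x_s:=J_\lambda(s\lambda u)$, $0\leq s\leq1$, is continuous, and $Ax_s=su-x_s/\lambda$. By \eqref{eq:decrease}, $x_0\in\Fix_\epsilon(f)$, so $\|x_0\|<R$. If $\|x_s\|=R$ for some $s$, then $\|Ax_s\|<\epsilon$, which contradicts the choice of $R$. Therefore $x_1\in B_R$ and $\|Ax_1-u\|\leq R/\lambda$. Letting $\lambda\to\infty$ shows that $-u$ lies in the closure of $\Delta(B_R)$. This proves (2).

If the closure of $\Delta(W)$ contains $B_\epsilon$, then for each $z\in\partial B_1$ there is $w\in W$ with $\|\epsilon z+f(w)-w\|\leq\epsilon/2$. So (2) implies (3), with $t=1/\epsilon$ and $\theta=\frac12$.

Finally assume (3), with $W\subseteq B_r$, and put $\epsilon:=(1-\theta)/(2t)$. The set $\Fix_\epsilon(f)$ is nonempty by \eqref{eq:depth}, Lemma \ref{lem:uniform}, \eqref{eq:chain} and Proposition \ref{prop:sufficient}. Let $x=Lz\in\Fix_\epsilon(f)$ with $L>0$ and $\|z\|=1$, and choose $w$ as in (3). By \eqref{eq:accretive},
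\[
L-r\leq\|x-w\|\leq\|x-w+Lt(Ax-Aw)\|\leq L\theta+r+Lt\epsilon.
\]
Hence $L\leq4r/(1-\theta)$.
\end{proof}

When $X$ has the fixed point property, these conditions yield a fixed point, see also \cite{KaewcharoenKirk}. In general they do not. On $c_0$ the nonexpansive map $x\mapsto(1,\min\{1,|x_1|\},\min\{1,|x_2|\},\ldots)$ has bounded range, so it satisfies (1), but it has no fixed point.

\section{Limits of the illumination test}\label{sec:examples}

We now show that the criterion of \cite{LLN} cannot be carried over to all spaces with the fixed point property by replacing finite sets with bounded ones, whether or not the illumination is required to be uniform. Every space in this section is within Banach--Mazur distance $\sqrt2$ of $\ell_2$. Lin \cite{Lin} proved that a distance less than $\big((5+\sqrt{13})/2\big)^{1/2}$ implies the fixed point property, so Theorem \ref{thm:main} applies to all of them. We denote Hilbert space norms by $|\cdot|$.

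First, uniformity cannot be dropped from Theorem \ref{thm:uniform}.

\begin{example}
Let $P\colon\ell_2\to\ell_2$ truncate each coordinate to $[-1,1]$, and let $f(x):=Px+b$, where $\sum_k|b_k|<1$. For the bounded set $W:=\{\pm2e_k\colon k\geq1\}$ we have $\Delta(W)=\{b\pm e_k\colon k\geq1\}$. Given a unit vector $z$, choose $k$ with $|z_k|$ maximal. Then $\langle z,b-\sgn(z_k)e_k\rangle<0$, so $\Delta(W)$ illuminates the unit ball. However, $\Fix(f)$ is unbounded if $b=0$. It is empty if $b_k=3^{-k}$, since a fixed point would have $x_k=1+b_k$ for all $k$.
\end{example}

Second, (P) cannot be dropped, even if unbounded sets $W$ are allowed. So uniform illumination cannot replace condition (2) of Theorem \ref{thm:main}, and the illumination in Corollary \ref{cor:plain} need not be uniform. The construction uses slowly turning curves, a device that goes back to Kohlberg and Neyman \cite{KohlbergNeyman}.

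\begin{theorem}\label{thm:counter}
There exists a nonexpansive map $f$ on $X=\ell_2\oplus_1\ell_2$ such that $\Fix(f)=\{0\}$ and $\Delta(X)$ does not illuminate the unit ball uniformly.
\end{theorem}

\begin{proof}
For each integer $N\geq7$ let $H_N$ be a copy of $\ell_2(\Z)$ with basis $(e_i)$. In $H_N$ consider the unit vectors
\[
u_n:=N^{-1/2}(e_n+e_{n-1}+\cdots+e_{n-N+1}),\qquad n\in\Z.
\]
They satisfy $\langle u_n,u_{n-m}\rangle\geq1-m/N$ for $m\geq0$. Let $\gamma_N\colon[0,\infty)\to H_N$ be the $1$-Lipschitz curve with $\gamma_N(0)=0$ and velocity $u_n$ on $(2^{n-1},2^n)$. Put
\[
Q_N:=\{q\in H_N\colon|q_i|\leq2^i/N\text{ for all }i\in\Z\}.
\]
If $2^{n-1}<t\leq2^n$ and $q\in Q_N$, then
\[
\langle\gamma_N(t),u_n\rangle\geq t-\frac1N\sum_{m\geq1}m2^{n-m-1}=t-\frac{2^n}{N}
\quad\text{and}\quad
\langle q,u_n\rangle\leq\frac{2^{n+1}}{N}.
\]
As $2^n<2t$, it follows that
\begin{equation}\label{eq:spiral}
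|\gamma_N(t)-q|\geq(1-6/N)t\quad\text{for all }t\geq0\text{ and }q\in Q_N.
\end{equation}

Let $E$ be the Hilbert sum of Euclidean planes $E_N$, $N\geq7$, and let $H$ be the Hilbert sum of the spaces $H_N$. We realize $X$ as $E\times H$ with the norm $\|(p,\xi)\|=|p|+|\xi|$. The map $\Gamma\colon E\to H$ given by $\Gamma(p):=(\gamma_N(|p_N|))_N$ is nonexpansive, and $\Gamma(0)=0$. Let $P\colon H\to H$ truncate the $i$th coordinate of the $N$th component to $[-2^i/N,2^i/N]$. Then $\id-P$ is nonexpansive, as it is $1$-Lipschitz in each coordinate, and $P\xi=0$ only for $\xi=0$. Therefore
\[
f(p,\xi):=(0,\ \xi-P\xi+\Gamma(p))
\]
is nonexpansive on $X$, and $\Fix(f)=\{0\}$.

A displacement vector of $f$ has the form $v=(-p,\Gamma(p)-P\xi)$. If $e$ is a unit vector in $E_N$ and $t>0$, then by \eqref{eq:spiral},
\[
\|(e,0)+tv\|=|e-tp|+t|\Gamma(p)-P\xi|\geq1-t\langle e,p_N\rangle+t(1-6/N)|p_N|.
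\]
So $v$ can illuminate $(e,0)$ only if $\langle e,p_N\rangle>(1-6/N)|p_N|$. In that case $p_N\neq0$, and $e$ is at distance less than $\sqrt{12/N}$ from $p_N/|p_N|$. Thus each displacement vector illuminates a subset of the unit circle of $E_N$ of diameter at most $2\sqrt{12/N}$. Since $N$ is arbitrary, no $\delta>0$ satisfies the definition of uniform illumination.
\end{proof}

In finite dimensions, $\Fix(f)$ is nonempty and bounded if and only if $\Delta(X)$ contains a positive multiple of every nonzero vector \cite[Theorem 3.4]{LLN}. By \eqref{eq:depth} and Theorem \ref{thm:counter}, this condition is not necessary in general. It is not sufficient either. Indeed, Lins \cite[Section 3]{Lins} proved that if $f$ is nonexpansive on a Hilbert space and $f-\id$ is onto, then $\Fix(f+u)$ is nonempty and bounded for every $u$. He asked whether this holds in other Banach spaces. The next example shows that it can fail.

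\begin{example}
Give $\ell_2$ the norm $\|x\|:=\max\{|x|,\ \sup_{j\neq k}(|x_j|+|x_k|)\}$, so that $|x|\leq\|x\|\leq\sqrt2|x|$. For $k\geq1$ the function
\[
\psi_k(x):=\min\Big\{k,\ \max\big\{0,\ x_k-\sup_{j\neq k}|x_j|\big\}\Big\}
\]
is $1$-Lipschitz, and at most one of these functions is nonzero at any point. Let $f(x):=\sum_k\psi_k(x)e_k$. If $\psi_k(x)>0$ and $\psi_l(y)>0$ with $k\neq l$, then
\[
\|f(x)-f(y)\|\leq\psi_k(x)+\psi_l(y)\leq(x_k-x_l)+(y_l-y_k)\leq\|x-y\|.
\]
In all other cases $f(x)-f(y)=(\psi_k(x)-\psi_k(y))e_k$ for some $k$. So $f$ is nonexpansive.

If $f(u)=0$, then $Au=u$. Otherwise $\psi_k(u)>0$ for some $k$, so that $\psi_k(u+ke_k)=k$ and $A(u+ke_k)=u$. Hence $f-\id$ is onto. But $f(ke_k)=ke_k$ for all $k$, and $\Fix(f)$ is unbounded.
\end{example}

We have not determined exactly which spaces satisfy the conclusion of Theorem \ref{thm:uniform}. Property (P) is only shown to be sufficient, in the presence of the fixed point property.

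\section{Counting the test points}\label{sec:count}

Let $c(B_1)$ be the least cardinality of a set that illuminates the unit ball. Given $m<c(B_1)$ vectors in a finite dimensional normed space, Lemmens, Lins and Nussbaum \cite[Section 4]{LLN} asked whether they must be displacement vectors of a nonexpansive map whose fixed point set is empty or unbounded. They proved this for the supremum norm, and for any norm when $m\leq\dim X$. The answer is affirmative in general, and counting plays no role.

\begin{theorem}\label{thm:count}
Let $S$ be a subset of a Banach space $X$ that does not illuminate the unit ball. Then there exists a nonexpansive map $f\colon X\to X$ such that $\Fix(f)$ contains a ray and $f(-v)=0$ for all $v\in S$. In particular, $S\subseteq\Delta(X)$.
\end{theorem}

\begin{proof}
Let $z$ be a unit vector that no element of $S$ illuminates, and put
\[
\psi(x):=\max\Big\{0,\ \sup_{s\geq0}\big(s-\|sz-x\|\big)\Big\}.
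\]
This function is $1$-Lipschitz, with $0\leq\psi(x)\leq\|x\|$ and $\psi(tz)=t$ for $t\geq0$. For $v\in S$ we have $\|sz+v\|\geq s$ for all $s\geq0$, so $\psi(-v)=0$. The map $f(x):=\psi(x)z$ has the required properties.
\end{proof}

In finite dimensions, if $\Fix(f)$ is nonempty and bounded, then $c(B_1)$ well chosen values of $f$ confirm this, because every direction occurs among the displacement vectors \cite[Theorem 3.4]{LLN}. Theorem \ref{thm:count} shows that no test can always manage with fewer, even one that uses the positions of the test points. Indeed, the values of the zero map at fewer than $c(B_1)$ points are also the values of a nonexpansive map with a ray of fixed points. For the variation norm, $c(B_1)$ was computed by Lemmens and White \cite{LemmensWhite}.

In infinite dimensions no finite set $S$ illuminates the unit ball. To see this, take a vector outside the span of $S$ and subtract a nearest point of the span. The result is a nonzero vector that no element of $S$ illuminates. So, by Theorem \ref{thm:count}, the bounded sets in Theorems \ref{thm:main}, \ref{thm:uniform} and \ref{thm:approx} cannot be replaced by finite ones.

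\end{document}
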